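\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\Ibar}{\overline{\mathbf{I}}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Th}{Th}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

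\begin{document}
\title[A short proof of the stable Galois correspondence]{A short proof of the stable Galois correspondence\\ for real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heller and Ormsby proved that the Galois correspondence embeds the $C_2$-equivariant stable homotopy category fully faithfully in the stable motivic homotopy category of a real closed field. Their proof combines theorems of Levine and Bachmann with a comparison of Adams spectral sequences at every prime. We replace that comparison by one integral vanishing theorem for effective motivic spectra, which follows from a dimension count, the computation of a single transfer, and connectivity. The argument works directly over any real closed field and involves no completions or realization functors.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Levine \cite{Lev14}, the classical stable homotopy category is a full subcategory of the stable motivic homotopy category of an algebraically closed field of characteristic zero. In \cite{HO16}, Heller and Ormsby attached a functor $c^*_{L/k}:\SH^G\to\SH_k$ to each finite Galois extension $L/k$ with group $G$, and they proved a completed analogue of Levine's theorem for real closed fields. They removed the completions in \cite{HO18}. This note gives a simpler proof of their result.

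\begin{theorem}[Heller--Ormsby]\label{thm:main}
If $k$ is real closed and $L=k[i]$, then
\[
c^*_{L/k}:\SH^{C_2}\to\SH_k
\]
is fully faithful.
\end{theorem}

The proof in \cite{HO18} reduces to $k=\R$, applies Betti realization, and fractures the sphere into its $2$-complete, odd-complete and rational parts. These are treated using the work of Dugger--Isaksen \cite{DI}, the motivic and equivariant Steenrod algebras, the convergence of the associated Adams spectral sequences, the computation of the rational motivic sphere, and Bachmann's theorem on inverting $\rho:S^0\to S^\alpha$ \cite{Bac18}.

We keep the theorems of Levine and Bachmann, but we separate isotropy rather than primes. Levine's theorem accounts for the free part. For the geometric part one must show that the motivic spectrum $\tE=c^*_{L/k}(\tE C_2)$ has the classical stable stems as its homotopy groups in weight zero. Bachmann's theorem gives this for $\tE[\rho^{-1}]$, and the following result shows that inverting $\rho$ makes no difference.

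\begin{theorem}[Theorem \ref{thm:vanish}]\label{thm:intro}
Let $C\rho$ be the cofiber of $\rho$. For every effective $X\in\SH_k$ and every integer $m$,
\[
\pi^k_m(\tE\wedge C\rho\wedge X)=0.
\]
\end{theorem}

The idea is visible in mod $2$ motivic homology. There a dimension count shows that $\tau$ acts invertibly modulo $\rho$ in the relevant weights. After smashing with $\tE$, on the other hand, $\tau$ is a multiple of $\rho$, so it also acts nilpotently. A connectivity argument carries the resulting vanishing from homology to homotopy. Besides the theorems of Levine and Bachmann we rely only on foundational results, chiefly Morel's computation of $\upi_0$ of the sphere, the Milnor conjectures, and Levine's description of the zero slice. We do not reprove the range of bigraded isomorphisms in \cite[Theorem 1.2]{HO18}, which this route does not need.

Several of the ideas have precedents. Behrens--Shah \cite{BS} combine isotropy separation with Bachmann's theorem, and compare $C\rho$ with $\spec(\C)_+$, in their study of $p$-complete cellular spectra. The divisibility of $\tau$ is a localized form of the factorizations of $\rho$ and $\tau$ in Burklund--Hahn--Senger \cite{BHS}. Bachmann--Elmanto--{\O}stv{\ae}r \cite{BEO} work modulo $\rho$ in order to make real fields behave as if they had finite cohomological dimension. The model for treating all effective spectra at once is Levine's extension of the Suslin--Voevodsky theorem \cite{Lev14}. Finally, our connectivity argument uses the Adams tower of Bachmann's generalized motivic cohomology spectrum \cite{Bac17}.

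\subsection*{Outline}
Section \ref{sec:prelim} states the results we quote and proves two facts about powers of the fundamental ideal. Section \ref{sec:weights} establishes Theorem \ref{thm:intro}, and Section \ref{sec:proof} deduces Theorem \ref{thm:main} from it.

\subsection*{Notation}
Our conventions are as follows.
\begin{itemize}
\item $k$ is real closed and $L=k[i]$. A \emph{function field} is a finitely generated extension of $k$, and transcendence degrees are taken over $k$.
\item We regard $\SH$, $\SH^{C_2}$ and $\SH_k$ as stable $\infty$-categories, with units $\SS$, $\SS_{C_2}$ and $\SS_k$ and mapping spectra $\map(-,-)$. We omit $\Sigma^\infty$.
\item $c^*=c^*_{L/k}$ is the functor of \cite[\S4.3]{HO16}. It is symmetric monoidal, preserves colimits, and takes the projection $C_{2+}\to S^0$ to the projection $\spec(L)_+\to S^0$.
\item $S^\alpha$ is $\A^1\smallsetminus 0$ pointed at $1$, and $\pi^k_{m+n\alpha}X=\pi_m\map(S^{n\alpha},X)$. We write $\pi^k_\star X$ for the sum of these groups.
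\item $\eta:S^\alpha\to S^0$ is the Hopf map and $\rho:S^0\to S^\alpha$ is the point $-1$. The colimit of $X\xrightarrow{\rho}S^\alpha\wedge X\xrightarrow{\rho}\cdots$ is $X[\rho^{-1}]$.
\item For $X\in\SH_k$ and $U$ smooth, $X_n(U)$ is the spectrum $\map(U_+,S^{n\alpha}\wedge X)$. This is extended to function fields and semilocal schemes by filtered colimits. The Nisnevich sheaf associated with $\pi_mX_n(-)$ is $\upi_m(X)_n$.
\item $\Gamma X=X_0(k)$. The functor $\Gamma$ preserves colimits because $\SS_k$ is compact.
\item $\tE C_2$ is the cofiber of $EC_{2+}\to S^0$, and $\tE=c^*(\tE C_2)$. Both are commutative ring spectra, and the composite $\spec(L)_+\to S^0\to\tE$ is null.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
We begin with the two theorems that our proof shares with \cite{HO18}.

\begin{theorem}[Levine \cite{Lev14}]\label{thm:levine}
The unit $\SS\to\map(\SS_L,\SS_L)$ is an equivalence.
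\end{theorem}

\begin{theorem}[{Bachmann \cite[Theorem 35]{Bac18}}]\label{thm:bachmann}
The constant functor $\SH\to\SH_k[\rho^{-1}]$ is an equivalence, and $\SH_L[\rho^{-1}]=0$.
\end{theorem}

These are the cases of Bachmann's theorem in which the space of orderings is a point or is empty.

A motivic spectrum is \emph{effective} if it lies in the localizing subcategory generated by the $U_+$ with $U$ smooth. It is \emph{very effective} if it can be built from the $U_+$ by colimits and extensions. Both classes are closed under smash products and contain $S^\alpha$, $C\rho$ and $\tE$. Let $\hD^p_K$ be the semilocalization of the algebraic $p$-simplex over $K$ at its vertices. We use three general facts about a spectrum $X\in\SH_k$.
\begin{enumerate}[(A)]
\item If $X$ is effective, then it is very effective if and only if $\upi_m(X)_0=0$ for all $m<0$ \cite[Proposition 4]{Bac17}. In that case $\Gamma X$ is connective.
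\item $X$ is effective if and only if the geometric realization $|X_n(\hD^\bullet_K)|$ is zero for all $n\geq1$ and all function fields $K$. This is a consequence of Levine's description of the zero slice \cite{Lev08}; see \cite[Theorem 4.4]{BF}.
\item If $U$ is a semilocalization of a smooth connected affine variety, then the restriction $\pi_*X_n(U)\to\pi_*X_n(k(U))$ is injective \cite[\S5]{CTHK}.
\end{enumerate}

We identify homotopy modules with motivic spectra whose homotopy sheaves are concentrated in degree zero. The motivic cohomology spectrum $H\Z$ is connective, it is effective \cite{Voe04}, and in weight zero it is the constant sheaf $\Z$. By work of Morel \cite{Mor04,Mor12}, $\SS_k$ is connective and the unit $\SS_k\to H\Z$ induces the surjection $\underline{K}^{MW}_*\to\underline{K}^M_*$ on $\upi_0$. Its kernel is a homotopy module $\II$ with
\[
\II_n(K)=I^{n+1}(K),
\]
where $I(K)$ is the fundamental ideal of the Witt ring. Up to sign, $\eta$ acts on $\II$ by the inclusions of ideals and $\rho$ acts by multiplication by $2=\langle1,1\rangle$.

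Let $\Ibar$ be the homotopy module $\underline{K}^M_{*+1}/2$, and let $\tau\in\pi^k_{1-\alpha}H\F_2=\mu_2(k)$ be the class of $-1$. The Milnor conjectures give cofiber sequences
\begin{gather}
S^\alpha\wedge\II\xrightarrow{\ \eta\ }\II\longrightarrow\Ibar,\label{eq:eta}\\
S^1\wedge H\F_2\xrightarrow{\ \tau\ }S^\alpha\wedge H\F_2\longrightarrow\Ibar.\label{eq:tau}
\end{gather}
The first expresses the isomorphism $I^n/I^{n+1}\cong K^M_n/2$ of \cite{OVV}. The second expresses Voevodsky's theorem \cite{Voe03} that the mod $2$ motivic cohomology of a function field $K$ is $(K^M_*(K)/2)[\tau]$.

We need two properties of $\II$. The first is well known in the theory of quadratic forms.

\begin{lemma}\label{lem:fields}
If $K$ is a function field of transcendence degree $d$, then $\rho:\II_n(K)\to\II_{n+1}(K)$ is an isomorphism for all $n\geq d$.
\end{lemma}
\begin{proof}
We must show that $2:I^r(K)\to I^{r+1}(K)$ is bijective for $r>d$. By the Tsen--Lang theorem, $r$-fold Pfister forms over $K(i)$ are isotropic, hence hyperbolic. So $I^r(K(i))=0$, and we may assume that $i\notin K$.

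An anisotropic $(r+1)$-fold Pfister form $\varphi$ over $K$ becomes isotropic over $K(i)$, so it has a subform $\langle b,b\rangle$ \cite[VII.3.1]{Lam}. As $\varphi\cong b\varphi$, it also contains $\langle1,1\rangle$. The pure subform theorem \cite[X.1.5]{Lam} then gives $\varphi\cong\langle1,1\rangle\otimes\psi$ for an $r$-fold Pfister form $\psi$. This proves surjectivity.

For $s\geq r$, the Milnor conjectures identify $2:I^s/I^{s+1}\to I^{s+1}/I^{s+2}$ with cup product by $(-1)$ on $H^s(K,\Z/2)$. The kernel of this cup product is the image of the corestriction from $H^s(K(i),\Z/2)=0$. Injectivity follows, since $\bigcap_sI^s(K)=0$ by the Arason--Pfister theorem.
\end{proof}

The second property is a form of Morel's structure conjecture, which Bachmann proved using Hermitian $K$-theory \cite[Theorem 17]{Bac17}; see also \cite{Ber}. We include a direct argument.

\begin{lemma}\label{lem:effective}
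The spectrum $\II$ is effective.
\end{lemma}
\begin{proof}
Fix a function field $K$ of transcendence degree $d$ and put $T_n=|\II_n(\hD^\bullet_K)|$. By (B) we must show that $T_n\simeq0$ for $n\geq1$. The spectrum $\Ibar$ is effective by \eqref{eq:tau}, so (B) and \eqref{eq:eta} give $T_1\simeq T_2\simeq\cdots$. It therefore suffices to show that $T_n$ is $(n-d)$-connective for all $n>d$.

By Theorem \ref{thm:bachmann}, $\II[\rho^{-1}]$ lies in the localizing subcategory generated by $\SS_k[\rho^{-1}]$, so it is effective. Hence $\Sigma T_n\simeq|Q_n(\hD^\bullet_K)|$, where $Q$ is the cofiber of $\II\to\II[\rho^{-1}]$. For a function field $K'$ the spectrum $Q_n(K')$ is connective, and by Lemma \ref{lem:fields} it is zero if $K'$ has transcendence degree at most $n$. By (C), $Q_n(\hD^p_K)$ is then connective for all $p$ and zero for $p\leq n-d$. So the realization $\Sigma T_n$ is $(n-d+1)$-connective.
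\end{proof}

\section{Comparing weights}\label{sec:weights}
Theorem \ref{thm:intro} rests on two lemmas. The first is a standard coniveau argument, and it turns Lemma \ref{lem:fields} into a statement about effective spectra.

\begin{lemma}\label{lem:dimension}
Let $N\in\SH_k$. Suppose that $N_d(K)\simeq0$ for every $d\geq 0$ and every function field $K$ of transcendence degree $d$. Then $\Gamma(N\wedge X)\simeq0$ for all effective $X$.
\end{lemma}
\begin{proof}
Let $V$ be smooth and projective. Atiyah duality \cite{Riou} gives
\[
\Gamma(N\wedge V_+)\simeq\map(\Th(-T_V),N).
\]
The right side has a finite filtration by codimension of support, whose layers are sums indexed by points $v\in V$. By purity, the summand at $v$ is the $N$-cohomology of $k(v)$ twisted by $\nu_v-T_V|_v$, where $\nu_v$ is the normal space to $\overline{\{v\}}$ at $v$. This virtual vector space has rank $-d$, where $d$ is the transcendence degree of $k(v)$. The summand is thus $\Sigma^dN_d(k(v))\simeq0$.

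It remains to recall why the localizing subcategory $\mathcal C$ generated by these $V_+$ contains $U_+$ for every smooth connected $U$. Suppose that this holds in dimensions less than $\dim U$. Since $\mathcal C$ is stable under $-\wedge\P^1$, Mayer--Vietoris shows that it contains the Thom spaces of vector bundles on smooth varieties of those dimensions. By stratification and purity, removing a proper closed subset from a smooth connected variety of dimension $\dim U$ does not affect its membership in $\mathcal C$. By Hironaka's theorem, $U$ is birational to a smooth projective variety, so $U_+\in\mathcal C$.
\end{proof}

The second lemma is the reason for smashing with $\tE$.

\begin{lemma}\label{lem:transfer}
We have $2=0$ in $\pi^k_0(\tE\wedge H\Z)$. In $\pi^k_\star(\tE\wedge H\F_2)$ we have $\tau=\rho u$ for some $u\in\pi^k_1(\tE\wedge H\F_2)$.
\end{lemma}
\begin{proof}
Let $Y$ be the spectrum representing a motivic complex. The self-duality of the motive of $\spec(L)$ identifies $\Gamma(\spec(L)_+\wedge Y)\to\Gamma Y$ with the transfer $Y_0(L)\to Y_0(k)$. Transfers from $L$ therefore vanish in $\pi_*\Gamma(\tE\wedge Y)$. The first claim follows, since $2$ is the transfer of $1$.

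For the second claim it suffices, by the long exact sequence for $C\rho$, to show that the image of $\tau$ in $\pi^k_1(H\F_2\wedge C\rho)$ is a transfer. The motive of $S^\alpha$ is $\Z(1)[1]\simeq\OO^\times$, with transfers given by norms \cite[Theorem 4.1]{MVW}, and $\rho$ induces the map $\Z\to\OO^\times$ sending $1$ to $-1$. So $H\F_2\wedge C\rho$ represents the complex
\[
\Z\xrightarrow{\ n\,\mapsto\,(2n,\,(-1)^n)\ }\Z\oplus\OO^\times\xrightarrow{\ (m,\,x)\,\mapsto\,(-1)^mx^2\ }\OO^\times
\]
in homological degrees $2,1,0$, and the image of $\tau$ is the cycle $(0,-1)$. Over $L$ there is the cycle $(1,i)$. Its transfer is $(2,1)$, which differs from $(0,-1)$ by the boundary $(2,-1)$.
\end{proof}

\begin{theorem}\label{thm:vanish}
For every effective $X$, the spectrum $F(X)=\Gamma(\tE\wedge C\rho\wedge X)$ is zero.
\end{theorem}
\begin{proof}
Call $M\in\SH_k$ \emph{negligible} if $F(M\wedge X)\simeq0$ for all effective $X$. Negligible spectra are closed under shifts, cofibers, and smash products with effective spectra. We show in turn that $\II$, $H\F_2$, $H\Z$ and $\SS_k$ are negligible. Throughout, $X$ is effective.

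\emph{The spectrum $\II$.} By Lemma \ref{lem:fields}, the hypothesis of Lemma \ref{lem:dimension} holds for $N=C\rho\wedge\II$. Since $\tE\wedge X$ is effective, $\II$ is negligible. By \eqref{eq:eta}, so is $\Ibar$.

\emph{The spectrum $H\F_2$.} Put $Y=\tE\wedge H\F_2\wedge X$. The $\pi^k_\star(\tE\wedge H\F_2)$-module $\pi^k_\star(C\rho\wedge Y)$ is an extension of the kernel of $\rho$ on $\pi^k_\star Y$ by its cokernel. It is therefore killed by $\rho^2$, and hence by $\tau^2$ according to Lemma \ref{lem:transfer}. But $\Ibar$ is negligible, so \eqref{eq:tau} shows that
\[
\tau:\pi^k_{m-n\alpha}(C\rho\wedge Y)\to\pi^k_{m+1-(n+1)\alpha}(C\rho\wedge Y)
\]
is bijective for all $m\in\Z$ and $n\geq0$. Thus $\pi_mF(H\F_2\wedge X)=\pi^k_m(C\rho\wedge Y)=0$.

\emph{The spectrum $H\Z$.} Multiplication by $2$ on $\pi_*F(H\Z\wedge X)$ is bijective by the previous step and zero by Lemma \ref{lem:transfer}. So these groups vanish.

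\emph{The sphere.} The fiber $J'$ of $\SS_k\to H\Z$ is effective and connective, and it has a map $J'\to\upi_0J'\to\II$. This map is an isomorphism on $\upi_0(-)_0$ because $\upi_1(H\Z)_0=0$. Its fiber $J$ is effective by Lemma \ref{lem:effective} and satisfies $\upi_m(J)_0=0$ for $m\leq0$. By (A), $\Sigma^{-1}J$ is very effective.

The maps $J\to J'\to\SS_k$ have the negligible cofibers $\II$ and $H\Z$, so $F(J\wedge X)\simeq F(X)$ for all effective $X$. Iterating, we obtain
\[
F(U_+)\simeq F(J^{\wedge n}\wedge U_+)=\Sigma^n\Gamma\bigl(\tE\wedge C\rho\wedge(\Sigma^{-1}J)^{\wedge n}\wedge U_+\bigr)
\]
for every smooth $U$ and every $n\geq0$. The right side is $n$-connective by (A). Hence $F(U_+)\simeq0$, and the theorem follows because $F$ preserves colimits.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Isotropy separation reduces full faithfulness to two statements about unit maps.

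\begin{proposition}\label{prop:reduce}
The functor $c^*$ is fully faithful provided that the units
\begin{enumerate}[(i)]
\item $\SS\to\map(\SS_L,\SS_L)$ and
\item $\SS\to\Gamma\tE$
\end{enumerate}
are equivalences.
\end{proposition}
\begin{proof}
Write $\theta_{X,Y}:\map(X,Y)\to\map(c^*X,c^*Y)$ for the map induced by $c^*$. Both sides take colimits in $X$ to limits, and $\SH^{C_2}$ is generated by dualizable objects. For dualizable $X$, monoidality identifies $\theta_{X,Y}$ with $\theta_{\SS_{C_2},DX\wedge Y}$. So we may assume that $X=\SS_{C_2}$.

Both sides now preserve colimits in $Y$. The cofiber sequence $EC_{2+}\to S^0\to\tE C_2$ shows that $C_{2+}$ and $\tE C_2$ generate $\SH^{C_2}$ as a localizing subcategory, so only these two values of $Y$ need to be checked. For $Y=C_{2+}\simeq D(C_{2+})$ the map is
\[
\SS\simeq\map(C_{2+},\SS_{C_2})\to\map(\spec(L)_+,\SS_k)\simeq\map(\SS_L,\SS_L).
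\]
For $Y=\tE C_2$ it is
\[
\SS\simeq\Phi^{C_2}\SS_{C_2}=\map(\SS_{C_2},\tE C_2)\to\Gamma\tE.
\]
Each of these sends $1$ to $1$, so they are the maps (i) and (ii).
\end{proof}

\begin{corollary}[Theorem \ref{thm:main}]
For every real closed field $k$, the functor $c^*_{k[i]/k}:\SH^{C_2}\to\SH_k$ is fully faithful.
\end{corollary}
\begin{proof}
Condition (i) of Proposition \ref{prop:reduce} is Theorem \ref{thm:levine}. For (ii), consider the maps
\[
\Gamma\tE\longrightarrow\Gamma(\tE[\rho^{-1}])\longleftarrow\Gamma(\SS_k[\rho^{-1}])\longleftarrow\SS,
\]
all of which preserve $1$. The first is the infinite composite of the maps
\[
\rho:\Gamma(S^{n\alpha}\wedge\tE)\to\Gamma(S^{(n+1)\alpha}\wedge\tE),\qquad n\geq0.
\]
Their cofibers $F(S^{n\alpha})$ vanish by Theorem \ref{thm:vanish}, so it is an equivalence. By Theorem \ref{thm:bachmann} we have $\SS_L[\rho^{-1}]\simeq0$, and hence $\spec(L)_+[\rho^{-1}]\simeq0$ by the projection formula. The fiber of $\SS_k\to\tE$ is a colimit of copies of $\spec(L)_+$, so the second map is an equivalence. The third is an equivalence by Theorem \ref{thm:bachmann} over $k$. This proves (ii).
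\end{proof}

\end{document}
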